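\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\V}{\mathrm{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PGaL}{\operatorname{P\Gamma L}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cc}[1]{\mathtt{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{pq*}{Prime Graph Question (PQ)}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Orbit Counting and the Prime Graph Question]{On Orbit Counting and the
Prime Graph Question for Groups with an Alternating Socle}
\author{Claude}
\date{Autonomous unpublished manuscript}

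\begin{document}

\begin{abstract}
Let $G$ be almost simple with socle $A_n$ and let $p,q>\frac n3$ be primes.
B\"achle and Caicedo showed that $\ZZ G$ has a normalized unit of order $pq$
only when $G$ has an element of this order. We give a short proof by counting
the orbits of a $p$-cycle on points and on pairs of points. It uses neither
irreducible characters nor modular representations, and it includes the small
degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and write $\V(\ZZ G)$ for the group of units of
$\ZZ G$ whose coefficients add up to $1$. Zassenhaus conjectured that every
torsion element of $\V(\ZZ G)$ is conjugate in $\QQ G$ to an element of $G$.
Eisele and Margolis disproved this \cite{EM18}, but their examples do not
affect the following weaker problem of Kimmerle.

\begin{pq*}[\cite{Kim06}]
If a product $pq$ of two distinct primes is the order of an element of
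$\V(\ZZ G)$, is it also the order of an element of $G$?
\end{pq*}

Kimmerle and Konovalov reduced (PQ) to almost simple groups
\cite[Theorem~2.1]{KK17}, that is, to groups $G$ with $S\leq G\leq\Aut(S)$ for
a non-abelian simple group $S$, the socle of $G$. The subject of this article
is the following result of B\"achle and Caicedo.

\begin{theorem*}[\cite{BC17}]
Let $G$ be an almost simple group with socle $A_n$, and let $p,q>\frac n3$ be
primes, not necessarily distinct. Then $pq$ is the order of an element of
$\V(\ZZ G)$ if and only if it is the order of an element of $G$.
\end{theorem*}

The proof in \cite{BC17} applies the method of Luthar and Passi \cite{LP89} to
a hypothetical unit $u$ of order $pq$. It solves a linear system for the
partial augmentations of $u$ and analyzes when the solution is integral. This
takes the characters of the partitions $(n-1,1)$, $(n-2,1,1)$ and $(n-3,2,1)$,
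a further character for $S_7$, and earlier results for $n\leq6$. Later,
B\"achle and Margolis settled (PQ) for all almost simple groups with an
alternating socle \cite{BM19}, and Caicedo and Margolis settled it for the
order $pq$ whenever a Sylow $p$-subgroup has order $p$ \cite{CM21}. These
results are stronger than the Theorem, and we do not recover them. Their proofs
rest on blocks of cyclic defect, lattices over $p$-adic rings and
Littlewood--Richardson combinatorics.

We deduce the Theorem from one lemma of linear algebra on permutation
representations (Lemma~\ref{lem}). For odd primes $p>q$ with $p+q>n$ there are
two steps. First, $u^p$ has to act trivially on the natural permutation module,
and this determines its partial augmentations. Second, on the module of
unordered pairs $u^p$ then has $q(q-1)$ eigenvalues different from $1$. Their
eigenvectors must lie in the fixed space of $u^q$, which is too small to
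contain them. The partial augmentations of $u$ itself play no role in this. The
same lemma handles $\Aut(A_6)$ and the prime $2$, so the only facts on torsion
units that we quote are the standard ones in Proposition~\ref{facts}.

Part of the argument is taken over from earlier work. Reading off eigenvalues
from partial augmentations is the idea of \cite{LP89}. The reduction to two
possibilities for $u^p$ by means of the natural module is in
\cite[Lemma~2.3 and the proof of Theorem~3.2]{BC17}. So is the observation,
made there for $(n-2,1,1)$, that a multiplicity $q<p-1$ leaves no room for
primitive $pq$-th roots of unity. We prove what we need of this again. Our
additions are the use of Lemma~\ref{lem}\eqref{three}, which removes one of the
two possibilities, and the orbit count on pairs, which removes the other. The
former is an elementary relative of the arguments with constituents modulo a
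prime in \cite[Example~3.6]{Her06} and \cite[Lemma~4.3]{BC17}.

\section{Preliminaries}

The \emph{partial augmentation} $\varepsilon_C(v)$ of $v\in\ZZ G$ at a
conjugacy class $C$ is the sum of the coefficients of $v$ on $C$. As in
\cite{BC17}, $\cc{r.j}$ stands for the class of products of $j$ disjoint
$r$-cycles in $S_n$. We put $\varepsilon_{\cc{r.j}}=0$ if $rj>n$.

\begin{proposition}\label{facts}
Let $G$ be a finite group and let $v\in\V(\ZZ G)$ have finite order $m>1$.
\begin{enumerate}
\item\label{exp} The exponent of $G$ is divisible by $m$
\textup{(Cohn, Livingstone \cite[Corollary~4.1]{CL65})}.
\item\label{pa} If $\varepsilon_C(v)\neq0$, then the order of the elements of
$C$ is not $1$ \textup{(Berman, Higman \cite[Proposition~1.5.1]{JdR16})} and
divides $m$ \textup{(Hertweck \cite[Theorem~2.3]{Her07})}.
\end{enumerate}
\end{proposition}

Let $G$ act on a finite non-empty set $\Omega$. Extend the permutation
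representation $P$ on $\ZZ^\Omega$ and its character $\pi$ linearly to $\ZZ G$.
For $v\in\V(\ZZ G)$ of prime order $r$ set
\[ z(v)=\frac{|\Omega|-\pi(v)}{r}. \]
If $v$ lies in $G$, this is the number of its $r$-cycles on $\Omega$. In
general, Proposition~\ref{facts}\eqref{pa} gives
\begin{equation}\label{eq:z}\tag{$*$}
 \sum_C\varepsilon_C(v)=1\qquad\text{and}\qquad
 z(v)=\sum_C\varepsilon_C(v)\,z(g_C),
\end{equation}
where $C$ runs over the classes of elements of order $r$ and $g_C\in C$. We
write $\Phi_m$ for the $m$-th cyclotomic polynomial.

\begin{lemma}\label{lem}
Let $u\in\V(\ZZ G)$ have order $pq$, where $p$ and $q$ are distinct primes, and
let $\Phi_1^a\,\Phi_p^b\,\Phi_q^c\,\Phi_{pq}^d$ be the characteristic
polynomial of the integer matrix $P(u)$. Assume that each element of order $p$
in $G$ has exactly $k$ orbits on $\Omega$. Then
\begin{enumerate}
\item\label{one} $c+(p-1)d=z(u^p)$,
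\item\label{two} $a+(q-1)c=k$,
\item\label{three} $a\geq1$, and if $a=1$, then $|\Omega|$ divides $pq$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v\in\V(\ZZ G)$ has prime order $r$, then $P(v)$ has characteristic
polynomial $\Phi_1^i\Phi_r^j$ with $i+(r-1)j=|\Omega|$ and $i-j=\pi(v)$. Hence
$j=z(v)$ and $i=|\Omega|-(r-1)z(v)$.

Raising the eigenvalues of $P(u)$ to the $p$-th power, we find $j=c+(p-1)d$ for
$v=u^p$. This is \eqref{one}. Raising them to the $q$-th power, we find
$i=a+(q-1)c$ for $v=u^q$. The equation $|\Omega|-(p-1)z(v)=k$ holds for all
$v\in G$ of order $p$, hence by \eqref{eq:z} also for $v=u^q$. This is
\eqref{two}.

All row sums and column sums of $P(u)$ are $1$. So $P(u)$ fixes the constant
vectors, giving $a\geq1$, and it preserves the sum of the coordinates of a
vector. If $e$ is a standard basis vector, then $\sum_{t=0}^{pq-1}P(u)^te$ is
therefore an integer vector with coordinate sum $pq$, and it is fixed by
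$P(u)$. If $a=1$, this vector is constant, so $|\Omega|$ divides $pq$.
\end{proof}

From now on $\pi$, $z$, $a$, $b$, $c$, $d$ and $k$ refer to the action under
discussion.

\section{Units of Odd Order}

We begin with the one case in which $G$ need not embed in $S_n$.

\begin{example}\label{ex}
There is no unit $u$ of order $15$ in $\V(\ZZ\Aut(A_6))$. Let
$\Aut(A_6)\simeq\PGaL(2,9)$ act on the ten points of the projective line. Its
elements of orders $5$ and $3$ lie in the normal subgroup $\PSL(2,9)$ of index
$4$, so they fix at most two points. Their cycle types are therefore $(5,5)$
and $(3,3,3,1)$. For $p=5$ and $q=3$, Lemma~\ref{lem} and \eqref{eq:z} give
$c+4d=3$ and $a+2c=2$. These equations have no solution in non-negative
integers.
\end{example}

\begin{theorem}\label{odd}
Let $p>q>\frac n3$ be odd primes. If $\V(\ZZ S_n)$ has an element $u$ of order
$pq$, then $p+q\leq n$.
\end{theorem}

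\begin{proof}
Suppose that $p+q>n$. By Proposition~\ref{facts}\eqref{exp} we have
$p\leq n<2p$, so the elements of order $p$ in $S_n$ are the $p$-cycles. As
$3q>n$, those of order $q$ lie in $\cc{q.1}$ or $\cc{q.2}$. Put
$\varepsilon_j=\varepsilon_{\cc{q.j}}(u^p)$, so that
$\varepsilon_1+\varepsilon_2=1$.

\emph{The action on points.} The degree of $\Phi_{pq}$ is
$(p-1)(q-1)\geq2p-2\geq p+q>n$, so $d=0$. Lemma~\ref{lem} and \eqref{eq:z} give
\[ c=\varepsilon_1+2\varepsilon_2\qquad\text{and}\qquad
   a+(q-1)c=n-p+1\leq q. \]
If $c\geq1$, then $a=1$ and $n=p+q-1$. This number lies strictly between $p$
and $pq$, so it does not divide $pq$, contrary to Lemma~\ref{lem}\eqref{three}.
Hence $c=0$ and $(\varepsilon_1,\varepsilon_2)=(2,-1)$. In particular
$2q\leq n$.

\emph{The action on unordered pairs of distinct points.} A permutation of odd
order with $f$ fixed points fixes exactly $\binom f2$ pairs. Thus
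\[ z(u^p)=\frac1q\left[\binom n2-2\binom{n-q}2+\binom{n-2q}2\right]=q. \]
Since $q<p-1$, Lemma~\ref{lem}\eqref{one} forces $c=q$. A $p$-cycle has
$\frac{p-1}2$, $n-p$ and $\binom{n-p}2$ orbits on the pairs meeting its support
in two points, one point and no point, respectively. So by
Lemma~\ref{lem}\eqref{two} and \eqref{three},
\[ 1+q(q-1)\ \leq\ k\ =\ \frac{p-1}2+\binom{n-p+1}2\ \leq\
   \frac{p-1}2+\frac{q(q-1)}2. \]
It follows that $p\geq q(q-1)+3\geq3(q-1)+3=3q>n$, a contradiction.
\end{proof}

\section{Units of Even Order}

The prime $2$ occurs in the Theorem only for $n=5$. The next statement is known
from \cite{LP89,LT91}, and Lemma~\ref{lem} gives a direct proof.

\begin{proposition}\label{even}
There is no element of order $10$ in $\V(\ZZ S_5)$ and none of order $6$ in
$\V(\ZZ A_5)$.
\end{proposition}

\begin{proof}
Let $u\in\V(\ZZ S_5)$ have order $10$, and take $p=5$, $q=2$. The sign extends
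to a ring homomorphism $\ZZ S_5\to\ZZ$, so
$1-2\varepsilon_{\cc{2.1}}(u^5)=\sgn(u^5)=\pm1$. For the action on five points
this gives $z(u^5)=2-\varepsilon_{\cc{2.1}}(u^5)\in\{1,2\}$. But here $k=1$, so
Lemma~\ref{lem} yields $c=0$ and $z(u^5)=4d$, a contradiction.

Let $u\in\V(\ZZ A_5)$ have order $6$, and take $p=3$, $q=2$. On the six points
of the projective line, the elements of orders $3$ and $2$ of
$A_5\simeq\PSL(2,5)$ have cycle types $(3,3)$ and $(2,2,1,1)$. So $c+2d=2$ and
$a+c=2$ with $a\geq1$, whence $(a,c,d)=(2,0,1)$. The characteristic polynomial
is thus $\Phi_1^2\Phi_3\Phi_6$, and $2\varepsilon_{\cc{2.2}}(u)=\pi(u)=2$.
Hence $\varepsilon_{\cc{2.2}}(u)=1$ and $\varepsilon_{\cc{3.1}}(u)=0$. For the
action on five points we now get $\pi(u)=1$, whereas $\pi(u^2)=2$ by
\eqref{eq:z}. This is impossible, because the traces of an integer matrix and
of its square have the same parity.
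\end{proof}

\begin{remark}
The results of \cite{BC17} are also stated for the solvable groups $A_n$ and
$S_n$ with $n\leq4$. In view of Proposition~\ref{facts}\eqref{exp}, only a unit
$u\in\V(\ZZ S_4)$ of order $6$ has to be excluded for these. For the action on
the three partitions of four points into two pairs, with $p=3$ and $q=2$, we
have $k=1$. So $c=0$ and $\varepsilon_{\cc{2.1}}(u^3)=z(u^3)=2d$. Then
$\sgn(u)=\sgn(u^3)=1-4d$ must be $1$, and
$\varepsilon_{\cc{2.1}}(u)=\varepsilon_{\cc{2.1}}(u^3)=0$. Now the argument for
$A_5$ applies unchanged, with $S_4\leq S_5\simeq\PGL(2,5)$ acting on six and on
five points.
\end{remark}

\section{Application to Almost Simple Groups}

\begin{proof}[Proof of the Theorem]
One implication holds because $G\leq\V(\ZZ G)$. For the other, assume that
$\V(\ZZ G)$ has an element of order $pq$. By
Proposition~\ref{facts}\eqref{exp}, $pq$ divides the exponent of $G$. If $p=q$,
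then $G$ has an element of order $p^2$. So let $p>q$. Recall that $n\geq5$,
that $\Aut(A_n)=S_n$ for $n\neq6$, and that $|\Aut(A_6)|=2\cdot6!$. In
particular $p\leq n$.

If $n=6$, then $(p,q)=(5,3)$, which Example~\ref{ex} excludes. Hence $G$ is
$A_n$ or $S_n$, and $\V(\ZZ G)\leq\V(\ZZ S_n)$. If $q$ is odd, then $p+q\leq n$
by Theorem~\ref{odd}, and the product of a $p$-cycle and a disjoint $q$-cycle
is an element of order $pq$ in $A_n\leq G$. If $q=2$, then $n=5$, and
Proposition~\ref{even} leaves only $G=S_5$ and $p=3$. This group contains the
element $(1\,2\,3)(4\,5)$ of order $6$.
\end{proof}

\end{document}
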